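\documentclass[11pt]{amsart}
\usepackage[a4paper,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ff}{\mathfrak f}
\newcommand{\kk}{\mathfrak k}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ii}{\mathfrak i}
\newcommand{\jj}{\mathfrak j}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
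\newcommand{\id}{\mathrm{id}}
\newcommand{\sq}{\mathrm{sq}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{Quantization of double Lie bialgebroids over a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Etingof--Kazhdan theorem for double structures: every double Lie bialgebroid over a point has a quantization, and the construction is functorial. The quantum object is a single algebra which is a left bialgebroid over one quantum group and a right bialgebroid over another, with an interchange law between the two coproducts. The proof encodes the double structure in an infinite-dimensional Manin triple with two commuting ideals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Drinfeld introduced Lie bialgebras and Manin triples as the first-order data of quantum groups \cite{Dr}. Etingof and Kazhdan \cite{EK1,EK2} showed that every Lie bialgebra arises in this way, by working with modules over its Drinfeld double. The classical half of this picture has been extended to double structures. Poisson double groupoids \cite{Mac} differentiate to double Lie bialgebroids \cite{BCH}, and Man\c cur \cite{Man} identified the corresponding Manin triples, which live in the LA-Courant algebroids of Li-Bland \cite{LB}. This paper supplies the quantum half when the base manifold is a point.

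The objects to be quantized are thus Poisson double groupoids and double Lie bialgebroids of the form
\[
\begin{matrix}\Sigma&\rightrightarrows&H\\ \downdownarrows&&\downdownarrows\\ G&\rightrightarrows&\mathrm{pt},\end{matrix}
\qquad\qquad
\begin{matrix}\Omega&\Longrightarrow&\h\\ \Downarrow&&\Downarrow\\ \g&\Longrightarrow&\mathrm{pt}.\end{matrix}
\]
We call $\Sigma$ a \emph{Poisson double group}. Its sides $G$ and $H$ are Poisson groups, but $\Sigma$ is in general not a group. It is a Poisson groupoid over each side, so the problem is to find one star product that makes it a quantum groupoid \cite{Lu,Xu} in two compatible ways, over two noncommutative bases.

Two extreme cases have been studied from the quantum side. For the symplectic double groupoid of a Poisson group \cite{LW}, whose core is discrete, the quantum analogue is the Heisenberg double, which Lu \cite{Lu} made into a Hopf algebroid. When one side is trivial, $\Sigma$ is a Poisson 2-group. These were introduced by Chen, Sti\'enon and Xu \cite{CSX} with quantization in view, and quantum counterparts were defined by Majid \cite{Maj} and Han \cite{Han}. For two arbitrary sides and an arbitrary core, we know of no earlier definition or existence theorem.

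We define \emph{quantum double groups} in Definition \ref{def:qdg}. The two bialgebroid structures must have opposite handedness, since otherwise the interchange law degenerates (Remark \ref{rem:hand}). Our main result, Theorem \ref{thm:main}, is that \emph{every formal Poisson double group, and hence every double Lie bialgebroid over a point, is the semiclassical limit of a functorially defined quantum double group}. Nothing is assumed about the sides, the core or the anchors. The theorem provides the last entry of the following table.

\medskip
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}\hline
\textbf{Infinitesimal object}&\textbf{Drinfeld double}&\textbf{Quantization}\\ \hline
Lie bialgebra&quadratic Lie algebra&quantum group\\ \hline
double Lie bialgebroid over a point&LA-Courant algebroid&quantum double group\\ \hline
\end{tabular}
\end{center}
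\medskip

The difficulty is that an LA-Courant algebroid has no evident Casimir element to which a Drinfeld associator could be applied. We get around this by replacing both sides with the free product $G*H$. The enlarged double group is a homogeneous space of $K^4$, where $K$ is an infinite-dimensional group, with one copy for each corner of a square. We show that $K$ is a Poisson group whose ordinary Drinfeld double contains two commuting ideals. After quantizing $K$, these ideals allow a module over one side to cross a module over the other, and one such crossing defines the star product. We then restrict the sides back to $G$ and $H$.

The description of a transitive double groupoid by its core is due to Brown and Mackenzie \cite{BM}, and the double groupoid of a 2-group to Brown and Spencer \cite{BS}. The use of invariant functionals on tensor powers, with coproducts given by inserting a point, is modelled on the work of \v Severa \cite{Se} and Pulmann--\v Severa \cite{PS} on Poisson groups. We do not treat bases of positive dimension; Remark \ref{rem:base} shows that the statement cannot hold there without change.

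In \S\ref{sec:review} we recall what we need about quantized Lie bialgebras, and in \S\ref{sec:def} we define quantum double groups. The Manin triple of $K$ is constructed in \S\ref{sec:manin}, and the main theorem is proved in \S\ref{sec:quant}. The appendix contains the part of the construction of $K$ that involves no Poisson geometry.

\subsection*{Notations}
We work over a field $\Bbbk$ of characteristic zero, with $\Bbbk=\mathbb R$ for smooth objects. We put $a\wedge b=a\ot b-b\ot a$ and $\Delta x=x_{(1)}\ot x_{(2)}$. Antipodes are denoted by $S$. The kernel of a group homomorphism and its Lie algebra are denoted by the same symbol.

\section{Review of the quantization of Lie bialgebras}\label{sec:review}

A \textbf{formal manifold} with tangent space $T$, of any dimension, has function algebra $(\operatorname{Sym}T)^*$. We argue with its points in local Artin algebras. The inverse function theorem holds, so submersions are projections. Formal groups are equivalent to Lie algebras, with $\cO(K)=U(\kk)^*$.

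Quantized enveloping algebras and their modules have the form $V[[\hbar]]$, with $\hbar$-adic tensor products. Quantized function algebras are pseudocompact $\Bbbk[[\hbar]]$-modules. For these, maps are continuous, submodules and ideals are closed, tensor products are completed, and \emph{flat} means without $\hbar$-torsion. We often use the following consequences of $\hbar$-adic completeness.

\begin{lemma}\label{lem:modh}
A map that is surjective modulo $\hbar$ is surjective. A map to a flat module that is injective modulo $\hbar$ is injective. A flat module over a flat algebra is topologically free over that algebra if it is so modulo $\hbar$.
\end{lemma}

Let $(\kk,\delta)$ be a Lie bialgebra of any dimension. Its double $\dd=\kk\oplus\kk^*$ has the mixed bracket
\begin{equation}\label{eq:double}
[x,\xi]=-\xi\circ\ad_x+(\xi\ot1)\delta x .
\end{equation}
A subspace of $\kk^*$ is open if it is the annihilator of a finite-dimensional subspace of $\kk$. A \textbf{Drinfeld--Yetter module} is a $\dd$-module $V$ in which every vector is killed by an open subspace of $\kk^*$. The action of $\kk^*$ then comes from a coaction $V\to\kk\ot V$. If $b_i$ is a basis of $\kk$ with coordinates $b^i$, the Casimir element $t=\sum(b_i\ot b^i+b^i\ot b_i)$ acts on tensor products of such modules. We fix a rational Drinfeld associator $\Phi$, which is the exponential of a Lie series. The associativity constraint $\Phi(\hbar t_{12},\hbar t_{23})$ and the braiding $\mathrm{flip}\circ e^{\hbar t/2}$ define the \textbf{Drinfeld category} of $\kk$.

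\begin{theorem}[{\cite{EK1,EK2,EK6}; see also \cite{ATL}}]\label{thm:EK}\leavevmode
\begin{enumerate}
\item There is a functor $Q$ from Lie bialgebras to Hopf algebras over $\Bbbk[[\hbar]]$ such that $Q(\kk)$ deforms $U(\kk)$, with $\Delta-\Delta^{\op}=\hbar\delta+O(\hbar^2)$ on $\kk$.
\item For each Drinfeld--Yetter module $V$, the space $V_\hbar=V[[\hbar]]$ is a Yetter--Drinfeld module over $Q(\kk)$ deforming the $\kk$-module $V$. Its coaction gives a half-braiding
\[
\sigma^V_A\colon V_\hbar\ot A\to A\ot V_\hbar,\qquad
\sigma^V_A=\mathrm{flip}\circ\big(1-\hbar\textstyle\sum b^i\ot b_i+O(\hbar^2)\big),
\]
that is, a module isomorphism, natural in the $Q(\kk)$-module $A$, with $\sigma^V_{A\ot B}=(1\ot\sigma^V_B)(\sigma^V_A\ot1)$.
\item There are isomorphisms $J\colon V_\hbar\ot V'_\hbar\to(V\ot V')_\hbar$, equal to the identity modulo $\hbar$, which make $V\mapsto V_\hbar$ a braided tensor functor on the Drinfeld category.
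\item The actions, the coactions and $J$ are given by universal formulas. In particular they are natural for a morphism of Lie bialgebras together with linear maps of modules that respect the classical actions and coactions.
\end{enumerate}
\end{theorem}

\section{Poisson double groups and quantum double groups}\label{sec:def}

A \textbf{formal double group} $\Sigma$ is a double groupoid over a point in formal manifolds. A square $a\in\Sigma$ has north and south edges $n(a),s(a)\in G$, and west and east edges $w(a),e(a)\in H$. The horizontal composite $a\circ_ha'$ is defined when $e(a)=w(a')$, and multiplies the edges in $G$. The vertical composite $a\circ_va'$ is defined when $s(a)=n(a')$, and multiplies the edges in $H$. We regard $G$ and $H$ as the submanifolds of vertical and horizontal units. Restricting to them shows that any two adjacent edges define a submersion $\Sigma\to G\times H$.

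A \textbf{formal Poisson double group} is a finite-dimensional formal double group with a Poisson structure $\pi$ for which the graphs of both compositions are coisotropic. Then $G$ and $H$ are coisotropic \cite{We88}. Since $\g\cap\h=0$, it follows that
\begin{equation}\label{eq:r}
\pi(1)=r-r^{21}\qquad\text{for a unique }r=r'\ot r''\in\g\ot\h,
\end{equation}
where a sum is understood.

Every double Lie bialgebroid $\Omega$ over a point comes from such a $\Sigma$. Indeed, a VB-algebroid over a Lie algebra has no spherical periods and is integrable \cite{BCO}, so $\Omega$ integrates to a Lie bialgebroid groupoid $(\Gamma,\Gamma^*)$ over $G$ \cite[\S5]{BCH}. Local integration of Lie algebroids is an equivalence of categories \cite{CMS} and respects transverse fibre products. It therefore turns $\Gamma$ into a local double groupoid. The integration of the Poisson structure in \cite{MX} and \cite[Theorem 5.8]{BCH} uses only the existence and uniqueness of integrations of morphisms, so it applies locally. We complete at the unit to get $\Sigma$. By a quantization of $\Omega$ we mean a quantization of $\Sigma$.

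Let $w\colon\cH\to\cA$ and $e\colon\cH^{\op}\to\cA$ be algebra maps with commuting images, written $\eta\mapsto w_\eta,e_\eta$. They make $\cA$ a bimodule by $\eta\cdot f\cdot\eta'=w_\eta e_{\eta'}f$. Thus $\cA_h:=\cA\ot_\cH\cA$ is the quotient of $\cA\ot\cA$ by the relations
\begin{equation}\label{eq:relh}
e_\eta f\ot f'=f\ot w_\eta f'.
\end{equation}
A \textbf{left bialgebroid} structure consists of unital bimodule maps $\Delta_h\colon\cA\to\cA_h$ and $\eps_h\colon\cA\to\cH$ that are coassociative and counital and satisfy
\begin{gather*}
\Delta_h(f)(e_\eta\ot1-1\ot w_\eta)=0,\qquad \Delta_h(ff')=\Delta_h(f)\Delta_h(f'),\\
\eps_h(ff')=\eps_h(fw_{\eps_hf'})=\eps_h(fe_{\eps_hf'}).
\end{gather*}
A \textbf{right bialgebroid} structure $(n,s,\Delta_v,\eps_v)$ over $\cG$ is a left one on $\cA^{\op}$, with $(n,s)$ in place of $(w,e)$. Its coproduct takes values in the quotient $\cA_v$ of $\cA\ot\cA$ by
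\begin{equation}\label{eq:relv}
fs_\gamma\ot f'=f\ot f'n_\gamma .
\end{equation}
Given both structures, arrange the factors of $\cA^{\ot4}$ in a $2\times2$ array. Let $\cA_\boxplus$ be the quotient by \eqref{eq:relh} in both rows and \eqref{eq:relv} in both columns.

\begin{definition}\label{def:qdg}
A \textbf{quantum double group} consists of Hopf algebras $\cG,\cH$ and an algebra $\cA$ which is a left bialgebroid over $\cH$ and a right bialgebroid over $\cG$, such that:
\begin{enumerate}
\item[(D1)] $\Delta_hn=(n\ot n)\Delta$ and $\eps_h(n_\gamma)=\eps(\gamma)1$, and likewise for $s$; $\ \Delta_vw=(w\ot w)\Delta$ and $\eps_v(w_\eta)=\eps(\eta)1$, and likewise for $e$;
\item[(D2)] $(\eps_v\ot\eps_v)\Delta_h=\Delta\eps_v$, $\ (\eps_h\ot\eps_h)\Delta_v=\Delta\eps_h$, and $\eps\eps_h=\eps\eps_v$;
\item[(D3)] $(\Delta_h\ot\Delta_h)\Delta_v=(\Delta_v\ot\Delta_v)\Delta_h$ as maps $\cA\to\cA_\boxplus$.
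\end{enumerate}
It is a \textbf{quantization} of $(\Sigma,\pi)$ if $\cA,\cG,\cH$ are flat, if they reduce modulo $\hbar$ to $\cO(\Sigma),\cO(G),\cO(H)$ with all structure maps, and if $[f,f']=\hbar\{f,f'\}+O(\hbar^2)$.
\end{definition}

The composites in (D2) and (D3) are well defined by (D1). In a quantization, $\cA_h$, $\cA_v$ and $\cA_\boxplus=\cA_h\ot_{\cG\ot\cG}\cA_h$ are flat by Lemma \ref{lem:modh}, because the relevant edge maps are submersions. So (D3) is an identity in a flat deformation of the functions on $2\times2$ arrays of squares. The same lemma shows that the Galois maps of both bialgebroids are bijective, so both are Hopf algebroids.

\begin{remark}\label{rem:hand}
Suppose both structures were taken to be left bialgebroids. Then $\cA_\boxplus$ would be a quotient by a right ideal. The commutator of a row relation and a column relation meeting in the north-west square is $[e_\eta,s_\gamma]$. If $r\neq0$, this is $\hbar$ times a unit for suitable $\eta$ and $\gamma$. The quotient would be killed by $\hbar$, and (D3) would say nothing about the deformation.
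\end{remark}

\section{A Manin triple for a Poisson double group}\label{sec:manin}

Fix a formal Poisson double group $(\Sigma,\pi)$. Let $F$ be the formal group of the free product $\ff=\g*\h$.

\subsection{The enveloping 2-group}
A \textbf{2-group over $F$} is a formal group $K$ with homomorphisms $p,q\colon K\to F$ and $u\colon F\to K$ such that $pu=qu=\id$ and $\ker p$ commutes with $\ker q$. We view $k\in K$ as an arrow $p(k)\to q(k)$. Arrows $k,k'$ meeting at $f$ compose to $ku(f)^{-1}k'=k'u(f)^{-1}k$. The inverse arrow is
\[
\bar k=u(pk)k^{-1}u(qk)=u(qk)k^{-1}u(pk),
\]
and $k\mapsto\bar k$ is a group automorphism.

A \textbf{representation} of $\Sigma$ in $K$ is a map $\iota\colon\Sigma\to K$ which agrees with $u$ on $G$ and $H$ and satisfies
\begin{gather}
p\iota(a)=n(a)e(a),\qquad q\iota(a)=w(a)s(a),\label{eq:rep1}\\
\iota(a\circ_ha')=\iota(a)u(e(a))^{-1}\iota(a'),\qquad
\iota(a\circ_va')=\iota(a)u(s(a))^{-1}\iota(a').\label{eq:rep2}
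\end{gather}
Formulas \eqref{eq:rep2} express the pasting of arrows. They make
\[
\widetilde\Sigma=\{(\kappa,n,e,w,s)\in K\times F^4: p\kappa=ne,\ q\kappa=ws\}
\]
into a formal double group with both sides equal to $F$, as in \cite{BS}. The next result is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:env}
There is a representation $\iota\colon\Sigma\to K$ with the following properties.
\begin{enumerate}
\item[(a)] It identifies $\Sigma$ with the squares of $\widetilde\Sigma$ such that $n,s\in G$ and $w,e\in H$. These four conditions are transverse.
\item[(b)] Any representation $\iota'\colon\Sigma\to K'$ is obtained from $\iota$ by a homomorphism $K\to K'$ of 2-groups over $F$.
\item[(c)] The image of $\iota$ generates $K$.
\end{enumerate}
\end{proposition}

Since multiplication embeds $G\times H$ and $H\times G$ in $F$, the map $\iota$ is an embedding.

\subsection{The Poisson structure}
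We put $\Lambda=(u\ot u)(r-r^{21})\in\wedge^2\kk$. Tangent vectors to groups are right-trivialized unless stated otherwise.

\begin{proposition}\label{prop:poisson}
There is a unique multiplicative Poisson structure $\pi_K$ on $K$ such that $\iota\colon(\Sigma,\pi)\to(K,\pi_K+\Lambda^L)$ is a Poisson map, where $\Lambda^L$ is left-invariant. The subgroup $u(F)$ is coisotropic for $\pi_K$. The cobracket of $\kk$ satisfies
\begin{align}
(p\ot1)\delta x&=\theta(px)-x\cdot(1\ot u)r,\label{eq:p}\\
(q\ot1)\delta x&=\theta'(qx)+x\cdot(1\ot u)r^{21},\label{eq:q}
\end{align}
for linear maps $\theta\colon\ff\to\ff\ot\ker q$ and $\theta'\colon\ff\to\ff\ot\ker p$ with $\theta(\g)\subset\g\ot\ker q$ and $\theta'(\h)\subset\h\ot\ker p$. Here $x$ acts on $\ff$ through $p$ in \eqref{eq:p} and through $q$ in \eqref{eq:q}.
\end{proposition}

\begin{proof}
Put $c(a)=\iota_*\pi(a)-\Ad_{\iota(a)}\Lambda$ and $\iota'=(c,\iota)\colon\Sigma\to\wedge^2\kk\rtimes K$. We must show that $c$ extends to a cocycle on $K$.

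\emph{Step 1: $\iota'$ satisfies \eqref{eq:rep2}.} In a Poisson groupoid the quadruples $(a_1,a_2,a_3,a_4)$ with $a_4=a_1a_2^{-1}a_3$ form a submanifold that is coisotropic for $\pi\oplus-\pi\oplus\pi\oplus-\pi$ \cite{We90,ILX}. For either composition of $\Sigma$, the map $\iota(a_1)\iota(a_2)^{-1}\iota(a_3)\iota(a_4)^{-1}$ equals $1$ on this submanifold, by \eqref{eq:rep2}. At its points the map therefore sends the bivector to zero. This says that
\[
c(a_4)=c(a_1)+\Ad_{\iota(a_1)\iota(a_2)^{-1}}\big(c(a_3)-c(a_2)\big),
\]
that is, $\iota'(a_4)=\iota'(a_1)\iota'(a_2)^{-1}\iota'(a_3)$. In particular $\iota'$ is a homomorphism on $G$ and on $H$, and so defines a homomorphism $u'$ on $F$. Taking $a_2$ to be a unit gives \eqref{eq:rep2} for $\iota'$ and $u'$. Let $K'$ be the subgroup generated by $\iota'(\Sigma)$. It inherits $p$ and $q$, and the first projection is a cocycle on $K'$, still denoted by $c$.

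\emph{Step 2: \eqref{eq:p} and \eqref{eq:q} hold on $K'$.} Let $a$ be a square with $n(a)=g$ and $e(a)=h$. Since the graphs of the compositions are coisotropic, the Hamiltonian vector field $Z$ of a function of $n$ preserves $s$ and satisfies $Z(a)=Z(g)\circ_va$. That of a function of $e$ preserves $w$ and satisfies $Z(a)=a\circ_hZ(h)$. Analogous statements hold for $w$ and $s$.

It follows that $(n\ot w)_*\pi(a)$ depends only on $n(a)$, and also only on $w(a)$. Hence it is constant, equal to $r$. In the same way the \emph{left}-trivialization of $(e\ot s)_*\pi$ is the constant $-r^{21}$. By \eqref{eq:rep1} we can then write
\[
(n\ot\iota)_*\pi(g)=\theta_G(g)+(1\ot u)r,\qquad
(e\ot\iota)_*\pi(h)=\theta_H(h)-h\cdot(1\ot u)r^{21},
\]
with $\theta_G(g)\in\g\ot\ker q$ and $\theta_H(h)\in\h\ot\ker q$, both vanishing at $1$. By \eqref{eq:rep2} and the invariance of $Z$,
\[
(n\ot\iota)_*\pi(a)=(n\ot\iota)_*\pi(g),\qquad
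(e\ot\iota)_*\pi(a)=(1\ot\Ad_{\iota(a)u(h)^{-1}})(e\ot\iota)_*\pi(h).
\]
Since $p\iota=ne$, the tensor $(p\ot1)\iota_*\pi(a)$ is the first of these plus $\Ad_g\ot1$ applied to the second. The element $\iota(a)u(h)^{-1}$ acts on $\ker q$ as $u(g)$ does, because $\ker p$ acts trivially. The terms in $r^{21}$ cancel against those of $\Ad_{\iota(a)}\Lambda$, and we get
\[
(p\ot1)c(a)=\theta_G(g)+g\cdot\theta_H(h)+(1\ot u)r-\iota(a)\cdot(1\ot u)r .
\]
Taking $a\in G$ or $a\in H$ shows that $\theta_G$ and $\theta_H$ are cocycles. They extend to a cocycle $\theta_F\colon F\to\ff\ot\ker q$. The cocycles $(p\ot1)c(k)$ and $\theta_F(pk)+(1\ot u)r-k\cdot(1\ot u)r$ agree on the generators of $K'$, so they are equal. Differentiating gives \eqref{eq:p}, with $\delta=dc$. Exchanging the two directions of $\Sigma$ exchanges $p$ with $q$ and $r$ with $-r^{21}$, and gives \eqref{eq:q}.

\emph{Step 3: $K'$ is a 2-group.} Take $x,y\in\operatorname{Lie}K'$ with $px=0$ and $qy=0$. By Step 2,
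\[
\delta x\equiv-ur'\wedge[x,ur'']\mod\wedge^2\ker p,\qquad
\delta y\equiv ur''\wedge[y,ur']\mod\wedge^2\ker q .
\]
The two kernels commute in $\kk$, so
\[
\delta[x,y]=x\cdot\delta y-y\cdot\delta x=[x,ur'']\wedge[y,ur']+[y,ur']\wedge[x,ur'']=0 .
\]
Thus $[x,y]=0$ in $\operatorname{Lie}K'$. Proposition \ref{prop:env}(b),(c) now gives a homomorphic section of $K'\to K$. So $c$ extends uniquely to a cocycle on $K$, which defines a multiplicative bivector $\pi_K$.

\emph{Step 4.} Put $\Pi=\pi_K+\Lambda^L$. Then $[\Pi,\Pi]$ is the sum of the multiplicative trivector $[\pi_K,\pi_K]$ and a left-invariant one. It vanishes along $\iota(\Sigma)$, since it is $\iota$-related to $[\pi,\pi]$. Evaluating at $1$ shows that the left-invariant part is zero. Then $[\pi_K,\pi_K]$ vanishes on generators, hence everywhere. So $\pi_K$ and $\Pi$ are Poisson. Finally, $G$ and $H$ are coisotropic in $\Sigma$ and $\Lambda\in\wedge^2u\ff$. Hence $c$ takes values in $u\ff\wedge\kk$ on $u(G)$ and $u(H)$, and therefore on $u(F)$.
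\end{proof}

By \eqref{eq:p} and \eqref{eq:q}, the kernels of $p$ and $q$ are coideals. We denote the two quotient Lie bialgebras by $\ff_p$ and $\ff_q$. The same formulas and skew-symmetry show that $p^{-1}\g$ and $q^{-1}\h$ are Lie sub-bialgebras of $\kk$. Hence so are $\g\subset\ff_p$ and $\h\subset\ff_q$.

\subsection{Two commuting ideals}
For $\alpha,\beta\in\ff^*$ define elements of $\dd=\kk\oplus\kk^*$ by
\[
j_\alpha=p^*\alpha+\alpha(r')\,ur'',\qquad i_\beta=q^*\beta-\beta(r'')\,ur',
\]
and put $\ii=\ker p\oplus\{i_\beta:\beta\in\ff^*\}$ and $\jj=\ker q\oplus\{j_\alpha:\alpha\in\ff^*\}$.

\begin{proposition}\label{prop:ideals}
The subspaces $\ii$ and $\jj$ are commuting ideals of $\dd$, and each is the orthogonal of the other.
\end{proposition}

\begin{proof}
They are orthogonal by inspection. An element orthogonal to $\ker p$ has the form $j_\alpha+x$ with $x\in\kk$, and it is orthogonal to all $i_\beta$ only if $qx=0$. So $\ii^\perp=\jj$, and likewise $\jj^\perp=\ii$. By invariance of the pairing it remains to show that $[\ii,\jj]=0$.

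From \eqref{eq:double} and \eqref{eq:p} we get
\[
[x,j_\alpha]=-j_{\alpha\circ\ad_{px}}+(\alpha\ot1)\theta(px),\qquad x\in\kk .
\]
Thus $[\kk,\jj]\subset\jj$ and $[\ker p,\jj]=0$. Symmetrically $[\ker q,\ii]=0$. The element $z=[j_\alpha,i_\beta]$ is orthogonal to $\kk$, since $\langle[x,j_\alpha],i_\beta\rangle=0$. Hence $z\in\kk$.

If $\alpha|_\g=0$, then $j_\alpha=p^*\alpha$ and $z=\beta(r'')(p^*\alpha\ot1)\delta(ur')$. This vanishes because $p^{-1}\g$ is a sub-bialgebra. Likewise $z=0$ if $\beta|_\h=0$. Since $\g\cap\h=0$, we may therefore assume that $\alpha|_\h=0$ and $\beta|_\g=0$. In that case $j_\alpha$ and $i_\beta$ lie in the graph $L=\{\xi+(\xi\ot1)\Lambda:\xi\in\kk^*\}$. The equation $[\Pi,\Pi](1)=0$ says that $L$ is a subalgebra \cite{Dr93}. So $z\in L\cap\kk=0$.
\end{proof}

\begin{proposition}\label{prop:XY}
There are Drinfeld--Yetter modules $X$ and $Y$, both equal to $U(\ff)$, on which $\kk$ acts by left multiplication through $p$ and $q$ respectively, and such that
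\[
q^*\beta\text{ acts on }X\text{ as }\beta(r'')r',\qquad p^*\alpha\text{ acts on }Y\text{ as }-\alpha(r')r''.
\]
The Casimir element vanishes on $Y\ot X$. The coactions of $X$ and $Y$ take values in $q^{-1}\h\ot X$ and $p^{-1}\g\ot Y$.
\end{proposition}

\begin{proof}
The annihilator $\mathfrak l\subset\kk^*$ of $u\ff$ is a subalgebra, because $u(F)$ is coisotropic. We have $\dd=u\ff\oplus\jj\oplus\mathfrak l$. So $Y=U(\dd)/U(\dd)(\jj+\mathfrak l)$ is isomorphic to $U(\ff)$, and the ideal $\jj$ acts on it by zero. Its generator is killed by the annihilator of $u\g$, which is open. If $y$ is killed by an open subspace $E$ and $x\in\kk$, then $xy$ is killed by the open subspace $\{\xi\in E:[x,\xi]\in E\}$. Thus $Y$ is a Drinfeld--Yetter module. Define $X$ in the same way with $\ii$.

The displayed formulas say that $i_\beta$ and $j_\alpha$ act by zero, and they imply the claim about coactions. On $Y\ot X$ they give $\sum b^i\ot b_i=-r^{21}$ and $\sum b_i\ot b^i=r^{21}$.
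\end{proof}

\section{Quantization of Poisson double groups}\label{sec:quant}

We first quantize $\widetilde\Sigma$. Put $U=Q(\kk)$, and write $p\colon U\to U_p=Q(\ff_p)$ and $q\colon U\to U_q=Q(\ff_q)$ for the induced surjections. Let $\one$ be the trivial module.

A $U$-module has \textbf{type $p$} if the action factors through $U_p$. A module map defined on a tensor product has \textbf{type $p$ on a block} $A$ of consecutive factors if it vanishes when $\ker p\subset U$ acts on $A$. For $A=U^{\ot m}$, which is a free module, this means that the map factors through $A_p=U_p\ot_UA$. The same terms apply to $q$. A pairing $f\colon A\ot A'\to\one$ is a module map if and only if
\begin{equation}\label{eq:inv}
f(a,xa')=f(S^{-1}(x)a,a')\qquad(x\in U).
\end{equation}
It then has type $q$ on $A$ if and only if it has type $q$ on $A'$.

\subsection{The crossing}

\begin{lemma}\label{lem:R}
There is $R=1+\hbar r+O(\hbar^2)$ in $Q(\g)\ot Q(\h)$ such that, for $A$ of type $q$ and $B$ of type $p$,
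\[
\chi_{A,B}\colon A\ot B\to B\ot A,\qquad a\ot b\mapsto R(b\ot a)
\]
is a natural isomorphism of $U$-modules. It satisfies $\chi_{Y_\hbar,B}=\sigma^Y_B$ and $\chi_{A,X_\hbar}=(\sigma^X_A)^{-1}$, and is multiplicative under tensor products in each argument.
\end{lemma}

\begin{proof}
The generators give isomorphisms $X_\hbar\cong U_p$ and $Y_\hbar\cong U_q$. Since $t$ vanishes on $Y\ot X$, Theorem \ref{thm:EK}(3) gives $\sigma^Y_{X_\hbar}=(\sigma^X_{Y_\hbar})^{-1}$. The left side commutes with the right multiplications of $U_p$, and the right side with those of $U_q$. So this map is $a\ot b\mapsto R(b\ot a)$ for some $R\in U_p\ot U_q$. Its first-order term is $r$, by Theorem \ref{thm:EK}(2) and Proposition \ref{prop:XY}.

Every vector of $A$ is in the image of a module map $Y_\hbar\to A$, and every vector of $B$ is in the image of a module map $X_\hbar\to B$. The properties of $\chi$ therefore follow from those of the half-braidings. Finally, $Y$ is a Drinfeld--Yetter module over $p^{-1}\g$, so $R\in Q(\g)\ot U_q$ by Theorem \ref{thm:EK}(4). In the same way $R^{-1}$, and hence $R$, lies in $U_p\ot Q(\h)$.
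\end{proof}

We shall use the argument of this proof again: an identity that is natural in $A$ and $B$ need only be checked for $A=Y_\hbar$ and $B=X_\hbar$. These two modules can be moved across arbitrary modules, one factor at a time.

\subsection{The algebra}
Number the corners of a square clockwise, starting at the north-west. Put $\lambda(k)=ku(qk)^{-1}\in\ker q$ and $\lambda'(k)=ku(pk)^{-1}\in\ker p$. Define $\sq\colon K^4\to\widetilde\Sigma$ by
\begin{gather*}
\kappa=k_1^{-1}\lambda(k_2)\lambda'(k_4)\bar k_3,\\
n=p(k_1^{-1}k_2),\quad e=q(k_2^{-1}k_3),\quad w=q(k_1^{-1}k_4),\quad s=p(k_4^{-1}k_3).
\end{gather*}
Let $D=K\ltimes(\ker q\times\ker p)$ act on $K^4$ by left multiplication, with $K$ acting on all four factors, $\ker q$ on factors $1,2$, and $\ker p$ on factors $2,3$.

\begin{lemma}\label{lem:sq}
The map $\sq$ is a principal $D$-bundle. Two adjacent cells of an array of elements of $K$ give squares whose composite is the square of the four outer corners. Every composable rectangular array of squares comes from an array of elements of $K$.
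\end{lemma}

\begin{proof}
The diagonal action of $z\in K$ changes $\kappa$ by conjugating $\lambda'(k_4)$ by $u(qz)^{-1}z\in\ker q$, which has no effect. Invariance under $\ker q$ on factors $1,2$ and under $\ker p$ on factors $1,4$ is immediate. So $\sq$ is $D$-invariant. It has the section
\begin{equation}\label{eq:section}
(\kappa,n,e,w,s)\mapsto(\kappa^{-1},u(e)^{-1},1,u(s)^{-1}),
\end{equation}
whose tangent space $\kk\oplus u\ff\oplus0\oplus u\ff$ is complementary to $\operatorname{Lie}D\subset\kk^4$. This proves the first claim.

By \eqref{eq:rep2}, the $K$-component of $\sq(k_1,y,z,k_4)\circ_h\sq(y,k_2,k_3,z)$ is
\[
k_1^{-1}\lambda(y)\lambda'(k_4)\lambda'(z)^{-1}\lambda(y)^{-1}\lambda(k_2)\lambda'(z)\bar k_3=k_1^{-1}\lambda(k_2)\lambda'(k_4)\bar k_3 .
\]
The vertical case is symmetric. Lastly, given $k_1,k_2,k_4$, each square with the corresponding edges $n,w$ is obtained from a unique $k_3$. So we can lift the north and west boundary of an array and then lift its cells one at a time.
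\end{proof}

Let $\cB\subset(U^{\ot4})^*$ be the space of module maps $f\colon U^{\ot4}\to\one$ that have type $q$ on factors $1,2$ and type $p$ on factors $2,3$.

\begin{proposition}\label{prop:flat}
The module $\cB$ is flat, and $\cB/\hbar\cB=\cO(K^4)^D=\cO(\widetilde\Sigma)$.
\end{proposition}

\begin{proof}
If $\hbar f\in\cB$ then $f\in\cB$, so $\cB/\hbar\cB\subset\cO(K^4)^D$. We must lift every invariant function.

Let $V,V'$ be Drinfeld--Yetter modules, and let $\phi$ be a $\kk$-invariant functional on $(V\ot V')[[\hbar]]$ that vanishes on $(\ker q)V\ot V'$, where $\ker q\subset\kk$. Then $\phi$ factors through the coinvariants of $\ker q$ in both $V$ and $V'$, and these are Drinfeld--Yetter modules over $\ff_q$. Apply Theorem \ref{thm:EK}(4) to $\kk\to0$ and to $\kk\to\ff_q$. It shows that $\phi J$ is a $U$-module map of type $q$ on $V_\hbar$. The same holds for $p$.

Take $V=V'=M\ot M$ with $M=U(\dd)/U(\dd)\kk^*$. Then $M_\hbar\cong U$, and iterating $J$ gives an isomorphism $J_4\colon U^{\ot4}\to M^{\ot4}[[\hbar]]$. For $x\in\kk$, write $x_{12}$ and $x_{23}$ for its actions on the indicated pairs of factors of $M^{\ot4}$. If $\phi$ is $\kk$-invariant and $\phi x_{12}=0$ for $x\in\ker q$, then $\phi J_4$ has type $q$ on factors $1,2$.

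To treat factors $2,3$, move the first factor past them with $\sigma^M$. By naturality this does not affect the type of that block. By Theorem \ref{thm:EK}(3), it corresponds under $J_4$ to a permutation composed with an operator $T$, which is the exponential of a Lie series in the $\hbar t_{ab}$. Hence $\phi J_4\in\cB$ as soon as $\phi$ is invariant under the operators
\begin{equation}\label{eq:ops}
\kk\ \text{(acting diagonally)},\qquad x_{12}\ \ (x\in\ker q),\qquad T^{-1}y_{23}T\ \ (y\in\ker p).
\end{equation}

We claim that the last two families commute. Let $\mathcal C\subset\operatorname{End}(M^{\ot4})$ be the commutant of the four actions of $\jj$. Take $z\in\jj$. On tensor products of vectors killed by an open subspace $E\subset\kk^*$, the operator $[t,z\ot1]$ acts by a finite tensor in $(\dd/E)^{\ot2}$. As a bilinear form on $E^\perp$ this tensor is $(a,b)\mapsto\langle z,[a,b]\rangle$. By Proposition \ref{prop:ideals} it vanishes if $a$ or $b$ lies in $\ii=\jj^\perp$, so it is in the image of $\jj\ot\jj$. Thus $[t,z\ot1]$ agrees on any finite set of vectors with an element of $\jj\ot\jj$, and so it commutes with $\mathcal C$. By the Jacobi identity, each $\ad t_{ab}$ preserves $\mathcal C$. Now $y_{23}\in\mathcal C$ because $\ker p\subset\ii$. Therefore $T^{-1}y_{23}T\in\mathcal C[[\hbar]]$, and the claim follows from $\ker q\subset\jj$.

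Since $T$ commutes with the diagonal action, \eqref{eq:ops} is an action of $\operatorname{Lie}D$ on $M^{\ot4}[[\hbar]]$. Modulo $\hbar$ it is left multiplication on $U(\kk^4)$, which is free by the Poincar\'e--Birkhoff--Witt theorem. So the action is topologically free, and every invariant functional modulo $\hbar$ lifts.
\end{proof}

Let $f\colon V\ot B\ot V'\to\one$ have type $p$ on $B$, and let $f'\colon A\ot A'\to\one$ have type $q$ on $A$. Define
\[
f\langle f'\rangle\colon V\ot A\ot B\ot A'\ot V'\to\one
\]
as follows: project $A\ot B$ to $A_q\ot B_p$, apply $\chi$, then apply $f'$, and then $f$. For $f,f'\in\cB$ we take $A=B=A'=U^{\ot2}$ and set $ff'=f\langle f'\rangle\circ\Delta^{\ot4}$. Writing $R'\ot R''$ for any lift of $R$ to $U\ot U$, this is
\begin{multline}\label{eq:prod}
(ff')(x_1,x_2,x_3,x_4)=f\big(x_{1(1)},R'(x_{2(2)}\ot x_{3(1)}),x_{4(2)}\big)\\
\cdot f'\big(R''(x_{1(2)}\ot x_{2(1)}),x_{3(2)},x_{4(1)}\big).
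\end{multline}

\begin{proposition}\label{prop:alg}
This product makes $\cB$ an associative algebra with unit $\eps^{\ot4}$.
\end{proposition}

\begin{proof}
Denote the arguments of $f$ by $V_1,\dots,V_4$ and those of $f'$ by $W_1,\dots,W_4$, and omit tensor signs. Then $f\langle f'\rangle$ is defined on
\[
V_1\,W_1W_2\,V_2V_3\,W_3W_4\,V_4 .
\]
To see that it has type $q$ on $V_1W_1W_2V_2$, replace $(W_1W_2)_q$ by $Y_\hbar$. The crossing becomes $\sigma^Y_{V_2}$ followed by $\sigma^Y_{V_3}$. After the first of these, the rest of the map factors through $(V_1V_2)_qY_\hbar$, which has type $q$. To see that it has type $p$ on $W_2V_2V_3W_3$, replace $(V_2V_3)_p$ by $X_\hbar$. The crossing moves $X_\hbar$ to the left across $W_2$ and then across $W_1$. After the first move, the rest factors through $X_\hbar(W_2W_3)_p$. Since $\Delta\colon U\to U\ot U$ is a module map, we get $ff'\in\cB$.

By coassociativity of $\Delta$ and naturality of $\chi$, associativity reduces to the identity $(f\langle f'\rangle)\langle f''\rangle=f\langle f'\langle f''\rangle\rangle$. Replace the middle block of $f$ by $X_\hbar$ and the first block of $f''$ by $Y_\hbar$. We must then compare two maps
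\[
W_1Y_\hbar W_2X_\hbar W_3\longrightarrow X_\hbar W_1W_2W_3Y_\hbar .
\]
The first moves $Y_\hbar$ to the right end by $\sigma^Y$, and then $X_\hbar$ to the left end by $(\sigma^X)^{-1}$. The second makes these moves in the other order. In the first map, naturality of $\sigma^Y$ lets us begin by moving $X_\hbar$ across $W_2$, as the second does. Next, both maps exchange $Y_\hbar$ and $X_\hbar$, and they do so in the same way because $\sigma^Y_{X_\hbar}=(\sigma^X_{Y_\hbar})^{-1}$. The remaining moves involve disjoint factors, so the maps agree. The unit axiom holds because $\chi$ is the identity when either module is $\one$.
\end{proof}

\subsection{The horizontal bialgebroid}
Put $\widetilde\cH=(U_q^*)^{\op}$, and regard its elements as functionals on $U$. For $\eta\in\widetilde\cH$ and $f\in\cB$ define
\begin{gather*}
w_\eta=\eta(S(x_1)x_4)\,\eps(x_2)\eps(x_3),\qquad e_\eta=\eta(S(x_2)x_3)\,\eps(x_1)\eps(x_4),\\
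(\eps_hf)(S(a)b)=f(a_{(1)},a_{(2)},b_{(1)},b_{(2)}).
\end{gather*}
Clearly $w_\eta,e_\eta\in\cB$. The last formula defines an element of $\widetilde\cH$, since its right side is an invariant pairing of type $q$.

\begin{proposition}\label{prop:hor}
Define $\mu_h\colon\cB\ot\cB\to(U^{\ot6})^*$ by
\[
\mu_h(f\ot f')(x_1,y,x_2,x_3,z,x_4)=f(x_1,y_{(1)},z_{(2)},x_4)\,f'(y_{(2)},x_2,x_3,z_{(1)}).
\]
Then $\mu_h$ descends to an injection on $\cB_h$, and there is a unique $\Delta_h\colon\cB\to\cB_h$ with
\begin{equation}\label{eq:Dh}
\mu_h\Delta_hf=\hat f:=f(x_1,x_2,x_3,x_4)\,\eps(y)\eps(z).
\end{equation}
These maps make $\cB$ a left bialgebroid over $\widetilde\cH$ deforming the horizontal groupoid of $\widetilde\Sigma$.
\end{proposition}

\begin{proof}
The element $R'$ acts trivially on the middle block of $w_\eta$ and $e_\eta$. So \eqref{eq:prod} gives
\begin{equation}\label{eq:we}
\begin{aligned}
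w_\eta f&=\eta(S(x_{1(1)})x_{4(2)})\,f(x_{1(2)},x_2,x_3,x_{4(1)}),\\
e_\eta f&=\eta(S(x_{2(2)})x_{3(1)})\,f(x_1,x_{2(1)},x_{3(2)},x_4).
\end{aligned}
\end{equation}
It follows that $w$ is multiplicative, that $e$ is anti-multiplicative, and that their images commute. It also follows that $\eps_h$ is a bimodule map and that $\mu_h$ respects \eqref{eq:relh}.

Let $\mathcal N$ be the space of module maps $U^{\ot6}\to\one$ that have type $q$ on $(x_1,y,x_2)$ and type $p$ on both $(x_2,x_3)$ and $(y,x_2,x_3,z)$. The image of $\mu_h$ lies in $\mathcal N$. Indeed, the first block is mapped to a tensor product of two modules of type $q$, the second is the middle block of $f'$, and $f'$ maps the third to the middle block of $f$.

Modulo $\hbar$, the map $\mu_h$ is the pullback along $K^6\to\widetilde\Sigma\times_F\widetilde\Sigma$. By Lemma \ref{lem:sq} this is a submersion. Its fibres are the orbits of the group generated by the diagonal $K$, by $\ker q$ on the top row, and by $\ker p$ on the middle and right columns. Elements of $\mathcal N$ are invariant under this group modulo $\hbar$. By Lemma \ref{lem:modh}, $\mu_h\colon\cB_h\to\mathcal N$ is therefore bijective. Since $\hat f\in\mathcal N$, equation \eqref{eq:Dh} defines $\Delta_h$, and Lemma \ref{lem:sq} identifies its reduction with horizontal composition.

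\emph{Coassociativity.} The map sending $f\ot f'\ot f''$ to
\[
f(x_1,y_{(1)},z_{(2)},x_4)\,f'(y_{(2)},y'_{(1)},z'_{(2)},z_{(1)})\,f''(y'_{(2)},x_2,x_3,z'_{(1)})
\]
is injective on the triple tensor product over $\widetilde\cH$, by Lemmas \ref{lem:sq} and \ref{lem:modh}. It sends both iterated coproducts of $f$ to $f(x_1,x_2,x_3,x_4)\eps(yy'z'z)$.

\emph{Counit.} By \eqref{eq:we},
\[
w_{\eps_hf}f'=\mu_h(f\ot f')(\Delta x_1,x_2,x_3,\Delta x_4),\qquad
e_{\eps_hf'}f=\mu_h(f\ot f')(x_1,\Delta x_2,\Delta x_3,x_4).
\]
With \eqref{eq:Dh} these give the two counit axioms. In $\eps_h(ff')$ the map $f'$ occurs only through $f'\circ(\Delta\ot\Delta)$. So $\eps_h(ff')$ depends on $f'$ only through $\eps_hf'$. As $\eps_hw=\eps_he=\id$, this is the required property of $\eps_h$.

\emph{Multiplicativity.} For $\Psi\in\mathcal N$ and $a,b\in\cB$ define a functional $\Psi\triangleleft(a\ot b)$ on $U^{\ot6}$ as follows. Split the six variables by iterated coproducts and assign the pieces, in order, by the rule
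\[
x_1\colon(\Psi,a),\quad y\colon(a,\Psi,b),\quad x_2\colon(b,\Psi),\quad x_3\colon(\Psi,b),\quad z\colon(b,\Psi,a),\quad x_4\colon(a,\Psi).
\]
Cross the first block of $b$ with the block $(x_2,x_3)$ of $\Psi$ and apply $b$. Then cross the first block of $a$ with the block $(y,x_2,x_3,z)$ of $\Psi$ and apply $a$. Finally apply $\Psi$. Naturality of $\chi$ gives
\[
\mu_h(f\ot f')\triangleleft(a\ot b)=\mu_h(fa\ot f'b).
\]
For $\Psi=\hat f$ both crossings are with the middle block of $f$, and they combine into one because $\chi$ is multiplicative. Hence
\[
\mu_h\big(\Delta_h(f)(a\ot b)\big)=f\langle\mu_h(a\ot b)\rangle\circ(\Delta\ot1\ot\Delta\ot\Delta\ot1\ot\Delta),
\]
where $\mu_h(a\ot b)$ is viewed as a pairing of $U^{\ot3}$ with $U^{\ot3}$. The right side depends only on the class of $a\ot b$ in $\cB_h$, so $\Delta_h(f)(e_\eta\ot1-1\ot w_\eta)=0$. If we substitute $\Delta_hf'$ for $a\ot b$, the right side becomes $\widehat{ff'}$. So $\Delta_h$ is multiplicative. Finally, \eqref{eq:Dh} gives $\Delta_hw_\eta=w_\eta\ot1$ and $\Delta_he_\eta=1\ot e_\eta$, so $\Delta_h$ is a unital bimodule map.
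\end{proof}

\subsection{The vertical bialgebroid and the interchange law}
Let $\cB^\dagger$ be the algebra obtained by exchanging $p$ with $q$ and $X$ with $Y$. Its crossing is $\chi^{-1}$. By \eqref{eq:inv}, the rotation
\[
(\rho f)(x_2,x_3,x_4,x_1)=f(S^{-2}x_1,x_2,x_3,x_4)
\]
is a bijection $\cB\to\cB^\dagger$. It reverses products. Indeed, naturality and multiplicativity of $\chi$ give
\[
(1\ot f')(\chi_{A,B}\ot1)=(f'\ot1)(1\ot\chi_{A',B}^{-1})
\]
for an invariant pairing $f'$ of modules $A,A'$ of type $q$. So in \eqref{eq:prod} we may instead let $R^{-1}$ act on the middle block of $f$ and the last block of $f'$. After rotation this is the formula for $\rho(f')\rho(f)$.

We apply Proposition \ref{prop:hor} to $\cB^\dagger$, transport the result by $\rho$, and identify its base with $\widetilde\cG=U_p^*$ by the antipode. This makes $\cB$ a right bialgebroid over $\widetilde\cG$, deforming the vertical groupoid of $\widetilde\Sigma$. Explicitly,
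\begin{gather*}
n_\gamma=\gamma(S(x_1)x_2)\,\eps(x_3)\eps(x_4),\qquad s_\gamma=\gamma(S^{-1}(x_4)x_3)\,\eps(x_1)\eps(x_2),\\
(\eps_vf)(S^{-1}(b)a)=f(S^{-2}b_{(2)},a_{(1)},a_{(2)},b_{(1)}).
\end{gather*}
The coproduct is determined by $\mu_v\Delta_vf=f(x_1,x_2,x_3,x_4)\eps(y)\eps(z)$, where
\[
\mu_v(f\ot f')(x_1,x_2,y,x_3,x_4,z)=f(x_1,x_2,y_{(1)},z_{(2)})\,f'(S^{-2}z_{(1)},y_{(2)},x_3,x_4).
\]

\begin{proposition}\label{prop:big}
The triple $(\cB,\widetilde\cG,\widetilde\cH)$ is a quantum double group.
\end{proposition}

\begin{proof}
Axiom (D1) follows from the antipode identities. For instance,
\[
\mu_h(s_{\gamma_{(1)}}\ot s_{\gamma_{(2)}})=\gamma\big(S^{-1}(x_4)z_{(2)}S^{-1}(z_{(1)})x_3\big)\,\eps(x_1yx_2)=\widehat{s_\gamma}.
\]
For (D2), we have
\begin{align*}
((\eps_v\ot\eps_v)\Delta_hf)(S^{-1}b\ot a)&=(\mu_h\Delta_hf)(S^{-2}b_{(2)},1,a_{(1)},a_{(2)},1,b_{(1)})=(\eps_vf)(S^{-1}(b)a),\\
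((\eps_h\ot\eps_h)\Delta_vf)(Sa\ot b)&=(\mu_v\Delta_vf)(a_{(1)},a_{(2)},1,b_{(1)},b_{(2)},1)=(\eps_hf)(S(a)b),
\end{align*}
and $\eps\eps_hf=f(1,1,1,1)=\eps\eps_vf$.

For (D3), let $f_i\in\cB$ be the entry of a $2\times2$ array at corner $i$. Define $\mu_\boxplus\colon\cB^{\ot4}\to(U^{\ot8})^*$ by the product
\[
f_1(x_1,y_{(1)},1,z'_{(2)})\,f_2(y_{(2)},x_2,y'_{(1)},1)\,f_3(1,y'_{(2)},x_3,z_{(1)})\,f_4(S^{-2}z'_{(1)},1,z_{(2)},x_4).
\]
There is one variable at each boundary vertex of the array, and the element $1$ at its centre. Grouping by rows or by columns, this product equals each of
\begin{gather*}
\mu_h(f_1\ot f_2)(x_1,y,x_2,y'_{(1)},1,z'_{(2)})\ \mu_h(f_4\ot f_3)(S^{-2}z'_{(1)},1,y'_{(2)},x_3,z,x_4),\\
\mu_v(f_1\ot f_4)(x_1,y_{(1)},1,z_{(2)},x_4,z')\ \mu_v(f_2\ot f_3)(y_{(2)},x_2,y',x_3,z_{(1)},1).
\end{gather*}
So $\mu_\boxplus$ descends to $\cB_\boxplus$. By Lemma \ref{lem:sq}, every $2\times2$ array of squares lifts to $K^9$, and a diagonal translation makes the central entry $1$. Hence $\mu_\boxplus$ is injective modulo $\hbar$, and so it is injective. The first expression shows that it sends $(\Delta_h\ot\Delta_h)\Delta_vf$ to $f(x_1,x_2,x_3,x_4)\eps(yy'zz')$. The second shows the same for $(\Delta_v\ot\Delta_v)\Delta_hf$.
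\end{proof}

\subsection{Restricting the sides}
Put $\cG=Q(\g)^*$ and $\cH=(Q(\h)^*)^{\op}$. They are quotients of $\widetilde\cG$ and $\widetilde\cH$ by Hopf ideals $I_G$ and $I_H$.

\begin{proposition}\label{prop:restrict}
The submodule $I=w(I_H)\cB+e(I_H)\cB+\cB\,n(I_G)+\cB\,s(I_G)$ is a two-sided ideal. The quotient $\cA=\cB/I$ is flat, $\cA/\hbar\cA=\cO(\Sigma)$, and $(\cA,\cG,\cH)$ is a quantum double group.
\end{proposition}

\begin{proof}
By \eqref{eq:prod},
\[
\eps_h(fe_\eta)(y)=f\big(1,R'(1\ot y_{(1)}),y_{(3)}\big)\,\eta\big(S(R'')y_{(2)}\big).
\]
The Hopf subalgebra $Q(q^{-1}\h)$ of $U$ maps onto $Q(\h)$, and $R\in Q(\g)\ot Q(\h)$. So the right side vanishes for $\eta\in I_H$ and $y\in Q(q^{-1}\h)$. Thus $\eps_h(fw_\eta)=\eps_h(fe_\eta)\in I_H$ for $\eta\in I_H$. Writing $\Delta_hf=f^1\ot f^2$, the bialgebroid axioms give
\[
fw_\eta=w_{\eps_h(f^1w_\eta)}f^2,\qquad fe_\eta=e_{\eps_h(f^2e_\eta)}f^1 .
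\]
Hence $w(I_H)\cB$ and $e(I_H)\cB$ are two-sided ideals. The same argument in $\cB^\dagger$ applies to the other two summands.

By Lemma \ref{lem:modh}, $\cB$ is topologically free over each of its four edge algebras. So each summand has a flat quotient, which reduces to the functions on one of the four submanifolds in Proposition \ref{prop:env}(a).

Now let $I_1,I_2$ be any two-sided ideals with flat quotients whose reductions define transverse submanifolds. The intersection of the reductions is their closed product, so each of its elements lifts to $I_1\cap I_2$. Suppose that $f_1+f_2=\hbar f$ with $f_i\in I_i$. Choose $f_0\in I_1\cap I_2$ congruent to $f_1$ modulo $\hbar$. Then $f_1-f_0\in\hbar I_1$ and $f_2+f_0\in\hbar I_2$, so $f\in I_1+I_2$. Thus $\cB/(I_1+I_2)$ is flat. Applying this three times shows that $\cA$ is a flat deformation of $\cO(\Sigma)$.

The coproducts and counits descend to $\cA$. For the two summands belonging to their own base, this holds because they are bimodule maps. For the other two it follows from (D1) and the multiplicative axioms, since $I_G$ and $I_H$ are coideals. All the axioms pass to the quotient.
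\end{proof}

It remains to identify the Poisson bracket.

\begin{theorem}\label{thm:main}
Every formal Poisson double group has a quantization by a quantum double group. For a fixed associator, the quantization is functorial with respect to morphisms of formal Poisson double groups. In particular, every double Lie bialgebroid over a point has a quantization.
\end{theorem}

\begin{proof}
Let $\pi'$ be the Poisson structure that $\cA$ induces on $\Sigma$. By \eqref{eq:prod} and Lemma \ref{lem:R}, the bracket induced by $\cB$ on $\cO(K^4)^D$ is given by the bivector
\[
\pi_K^{(1)}-\pi_K^{(2)}+\pi_K^{(3)}-\pi_K^{(4)}+(ur')_{23}\wedge(ur'')_{12},
\]
where $x_{ab}$ now generates left multiplication on the factors $a,b$. On invariant functions we may replace $(ur'')_{12}$ by $-(ur'')_{34}$. To find $\iota_*\pi'(a)$ for $a\in\Sigma$, we push this bivector forward by $\kappa=k_1^{-1}\lambda(k_2)\lambda'(k_4)\bar k_3$ at the point \eqref{eq:section}.

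The first term gives $-\pi_K(\iota(a))$, since inversion is anti-Poisson. The second and fourth give zero, because $k_2$ and $k_4$ lie in the coisotropic submanifold $u(F)$, on which $\lambda$ and $\lambda'$ are constant. The third vanishes because $k_3=1$. For $x\in\ff$, the vector fields $(ux)_{23}$ and $(ux)_{34}$ keep $k_2,k_4$ in $u(F)$, and both are sent to the left translate of $ux$ by $\iota(a)$. So the last term gives $-\Lambda^L$. By Proposition \ref{prop:poisson},
\[
\iota_*\pi'=-(\pi_K+\Lambda^L)\circ\iota=-\iota_*\pi .
\]
As $\iota$ is an embedding, $\pi'=-\pi$. Replacing $\hbar$ by $-\hbar$, we obtain a quantization of $(\Sigma,\pi)$.

A morphism $\Sigma_1\to\Sigma_2$ induces $F_1\to F_2$ and sends $r_1$ to $r_2$. Apply Proposition \ref{prop:env}(b) to the pullback of $K_2$ to $F_1$. This gives a homomorphism $K_1\to K_2$ compatible with $\iota,p,q,u$. By Proposition \ref{prop:env}(c) it is unique, and it is Poisson, since the two cocycles agree on generators. The induced maps $X_1\to X_2$ and $Y_1\to Y_2$ respect the coactions, which are determined by their values $ur''\ot r'$ and $-ur'\ot r''$ on the generators. By Theorem \ref{thm:EK}(4), $R_1$ is sent to $R_2$. All our formulas are natural in $(U,p,q,R)$, so the transpose of $U_1^{\ot4}\to U_2^{\ot4}$ induces a morphism $\cA_2\to\cA_1$, compatibly with composition.
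\end{proof}

\begin{example}
The smallest case with $r\neq0$ shows how Definition \ref{def:qdg} works. Let $\Sigma$ be the symplectic plane with $n=s=x$ and $w=e=y$. It is quantized by the Weyl algebra $[x,y]=\hbar$, with
\[
\Delta_hx=x\ot1+1\ot x,\quad\Delta_hy=y\ot1,\qquad \Delta_vy=y\ot1+1\ot y,\quad\Delta_vx=x\ot1 .
\]
The counits have kernels $\cA x$ and $y\cA$. In the ordered monomials $y^jx^i$ the relations \eqref{eq:relh} and \eqref{eq:relv} and both coproducts are undeformed, so (D3) holds.
\end{example}

\begin{example}
If $G$ is trivial, the right bialgebroid is a Hopf algebra, and Definition \ref{def:qdg} becomes the left-handed version of Han's definition \cite[Definition 3.1]{Han}. At the other extreme, for the symplectic double groupoid of a Poisson group \cite{LW}, Theorem \ref{thm:main} gives bialgebroid structures over quantizations of the group and of its dual, together with the interchange law between them.
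\end{example}

\begin{remark}\label{rem:base}
Over a base $M$ of positive dimension, the analogue of (D1) requires $\eps_hn$ and $\eps_hs$ to have the same kernel as the counit of $\cG$. The kernel of $\eps_h$ is a left ideal, while $s$ is multiplicative and $n$ is anti-multiplicative. So the kernel of the counit of $\cG$ would be a two-sided ideal, and $M$ would be a Poisson submanifold of $G$. This fails for the double groupoid $M\times\overline M\times\overline M\times M$ of any nonzero Poisson structure on $M$. A theorem covering all bases would therefore need a weaker notion of quantum double groupoid.
\end{remark}

\appendix
\section{Double groups and 2-groups}\label{app}

We prove Proposition \ref{prop:env}. A \textbf{weak 2-group} is a monoidal groupoid in which all objects are invertible up to isomorphism. We use weak 2-groups in formal manifolds whose isomorphism classes of objects form a formal group $P$ and whose automorphisms of the unit form a formal group $Z$. Then $Z$ is abelian, so it is a vector space with an action of $P$. After choosing sections, the weak 2-group is described by a normalized cocycle $\omega\colon P^3\to Z$. A monoidal functor to it from a formal group is a homomorphism to $P$ together with a 2-cochain trivializing the pullback of $\omega$. Every 2-group over $F$ is an example.

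\begin{lemma}\label{lem:free}
Any pair of monoidal functors from $G$ and $H$ to such a weak 2-group extends to $F$. Two extensions are related by a monoidal isomorphism that is the identity on $G$ and $H$.
\end{lemma}

\begin{proof}
The homomorphisms to $P$ extend uniquely. Formal cochains $F^m\to Z$ are linear maps $U(\ff)^{\ot m}\to Z$, so they compute Lie algebra cohomology. The augmentation ideal of $U(\ff)$ is the direct sum of the modules induced from the augmentation ideals of $U(\g)$ and $U(\h)$. Hence 1-cocycles on $G$ and $H$ extend uniquely to $F$, and
\[
H^m(F,Z)=H^m(G,Z)\oplus H^m(H,Z)\qquad(m\ge2).
\]
The case $m=3$ shows that the pullback of $\omega$ to $F$ has a trivialization. By the case $m=2$, we can make it agree with the given ones on $G$ and $H$ up to coboundaries. We remove these by extending the two normalized 1-cochains to $F$.

Two extensions differ by a 2-cocycle that vanishes on $G$ and $H$. It is the coboundary of a 1-cochain which restricts to cocycles on $G$ and $H$. Subtracting their common extension, we make the 1-cochain vanish on $G$ and $H$.
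\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:env}]
We use the Artin--Mazur codiagonal $\overline W\Sigma$ of the double nerve of $\Sigma$. Its 1-simplices are the pairs $(g,h)\in G\times H$. A 2-simplex with consecutive edges $(g_1,h_1)$ and $(g_2,h_2)$ is a square $a$ with $w(a)=h_1$ and $s(a)=g_2$; its third edge is $(g_1n(a),e(a)h_2)$. A 3-simplex is given by a staircase of three squares $a,c,b$, and its faces are given by $a$, $b$, $a\circ_hc$ and $c\circ_vb$.

Mehta and Tang \cite{MT} show that $\overline W\Sigma$ is a Kan complex, with unique fillers in dimensions at least $3$, whenever every pair of adjacent edges bounds a square. This applies to the points of $\Sigma$ in any local Artin algebra, since $(w,s)$ is a submersion. Such a complex is the nerve of a weak 2-group \cite{Du}. A section of $(w,s)$ makes the choice of tensor products natural, and we obtain a weak 2-group $\mathcal X$ in formal manifolds.

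The underlying groupoid of $\mathcal X$ is the action groupoid of the core $C=\{c:w(c)=s(c)=1\}$ on $G\times H$, where $c$ sends $(g,h)$ to $(g\,n(c),e(c)h)$. All stabilizers equal the group $Z$ of squares with trivial boundary. So $P=(G\times H)/(C/Z)$ is a formal group, and Lemma \ref{lem:free} applies. The nerves of $G$ and $H$ lie in $\overline W\Sigma$, which gives monoidal functors $G\to\mathcal X\leftarrow H$. By the description of the 2-simplices, squares with edges $n,e,w,s$ are the same as arrows $n\ot e\to w\ot s$. The 3-simplices in which $a$ or $b$ is a unit show that the two compositions of $\Sigma$ correspond to pasting of arrows.

Extend the two functors to $\varphi\colon F\to\mathcal X$, and put
\[
K=\{(f,f',\gamma): f,f'\in F,\ \gamma\colon\varphi(f)\to\varphi(f')\}.
\]
Under the tensor product this is a formal group, an extension of $F\times_PF$ by $Z$. The composition of arrows makes it a 2-group over $F$. The map $\iota(a)=(n(a)e(a),w(a)s(a),a)$ is a representation, and the first part of (a) holds by construction. The tangent space of $\widetilde\Sigma$ maps onto the quadruples $(n,e,w,s)\in\ff^4$ for which $n+e-w-s$ vanishes in $\operatorname{Lie}P$. Since $\g\oplus\h\to\operatorname{Lie}P$ is surjective, it also maps onto $(\ff/\g)^2\oplus(\ff/\h)^2$. This is the transversality in (a).

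Let $\iota'\colon\Sigma\to K'$ be a representation. Send the 1-simplex $(g,h)$ to $gh$, and the 2-simplex described above to $u(g_1)\iota'(a)u(h_2)$. By \eqref{eq:rep2} this defines a monoidal functor $\psi\colon\mathcal X\to K'$. The composite $\psi\varphi$ agrees on $G$ and $H$ with the inclusion of $F$ as the objects of $K'$. Let $\nu_f\colon\psi\varphi(f)\to f$ be the isomorphism given by Lemma \ref{lem:free}. Then $(f,f',\gamma)\mapsto\nu_{f'}\circ\psi(\gamma)\circ\nu_f^{-1}$ is a homomorphism $K\to K'$ of 2-groups over $F$. It takes $\iota$ to $\iota'$, because $\nu$ is monoidal and trivial on $G$ and $H$. This proves (b).

Finally, apply (b) to the subgroup $K'\subset K$ generated by $\iota(\Sigma)$. The resulting endomorphism of $K$ is the identity on $Z\subset\iota(\Sigma)$ and on $K/Z=F\times_PF$. It is therefore an automorphism, so $K'=K$. This proves (c).
\end{proof}

\end{document}
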